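\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,booktabs}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}

\newcommand{\g}{\mathfrak g}
\newcommand{\m}{\mathfrak m}
\newcommand{\kk}{\mathfrak k}
\newcommand{\cO}{\mathcal O}
\newcommand{\CC}{\mathbb C}
\newcommand{\red}[1]{\mathbin{/\!\!/\!\!/_{\!#1}}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ord}{ord}

\title[Reduction by stages for W-algebras]
{Reduction by stages for W-algebras:\\ existence and obstructions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study when the finite W-algebra $U(\g,e_2)$ is a quantum Hamiltonian
reduction of $U(\g,e_1)$. For covering pairs of nilpotent orbits we give a
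complete answer in the classical types, and a necessary and sufficient
condition for a homogeneous reduction in every type. All covering pairs admit
a reduction precisely in types $A_n$, $B_2$ and $B_3$.

In type A we prove Morgan's conjecture, and show that a single vector group
suffices for any comparable pair. The more general conjecture of Premet, from
which Morgan's would follow, is shown to be false in $\mathfrak{sl}_3$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\g$ be a simple complex Lie algebra with adjoint group $G$. A nilpotent
element $e\in\g$ determines a finite W-algebra $U(\g,e)$, which is a quantum
Hamiltonian reduction of $U(\g)$ and quantises the Slodowy slice through $e$
\cite{P1,GG}. Morgan \cite{Mor} asked for which nilpotent orbits $\cO_1<\cO_2$
the reduction to $U(\g,e_2)$ factors through $U(\g,e_1)$, so that
\[
U(\g,e_2)\simeq U(\g,e_1)\red{\kappa}K
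\]
for a unipotent group $K$ and a character $\kappa$. When $\g=\mathfrak{sl}_n$
and $\cO_2$ covers $\cO_1$ he constructed a candidate for $K$ and conjectured
that it works. He observed that this would follow from a conjecture of Premet.

Several sufficient conditions have been found since. Genra and Juillard
\cite{GJ1,GJ2} obtain reductions in any type from suitably compatible good
gradings. Butson and Nair \cite{BN1}, building on \cite{KPW}, treat all
covering pairs in type A by means of the affine Grassmannian. At generic level,
the affine analogue in type A is established in \cite{BN2,FN}, and
Virasoro-type reductions in the classical types are studied in \cite{FKN}.
These results do not decide which of the remaining pairs admit a reduction, and
we know of no earlier classification outside type A.

In Section~\ref{sec:general} we construct a reduction from any grading with
$e_1\in\g_2$ whose degrees on the centraliser of $e_1$ are at least $-2$
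(Theorem~\ref{thm:construction}). For covering pairs in any type, this
produces a reduction whenever a homogeneous one exists
(Theorem~\ref{thm:criterion}). In Section~\ref{sec:A} we deduce Morgan's
conjecture, and a reduction by a single vector group for every pair
$\cO_1<\cO_2$ in type A.

Our main result, Theorem~\ref{thm:BCD}, lists the covering pairs in types B, C
and D which admit a reduction. It makes no assumption of homogeneity, and does
not require $K$ to be a subgroup of $G$. The answer is not determined by the
transverse singularity. For instance, the slice for $(2,2,2)<(3,3)$ in
$\mathfrak{sp}_6$ has type $A_1$, but there is no reduction. It follows that
all covering pairs admit reductions if and only if $\g$ has type $A_n$, $B_2$
or $B_3$.

In Section~\ref{sec:Premet} we disprove Premet's conjecture, and prove it for
the graded subalgebras introduced by Sadaka \cite{Sad}.
Section~\ref{sec:rep} gives the resulting embeddings of module categories.

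Two questions are left open. In the exceptional types we do not know whether
every covering pair which admits a reduction admits a homogeneous one. Outside
type A we do not classify the non-covering pairs.

\section{W-algebras and quantum Hamiltonian reduction}

We identify $\g$ with $\g^*$ by an invariant form, and write $\g^x$ and $\cO_x$
for the centraliser and orbit of $x$. A \emph{grading} is a semisimple element
$\gamma\in\g$ with rational eigenvalues. Its eigenspaces are denoted $\g_j$,
and its centraliser $G_0$ has a dense orbit in $\g_2$.

\begin{defn}
Let $e\in\g_2$. The grading is \emph{admissible} for $e$ if
$\g^e\subseteq\g_{>-2}$, and \emph{semi-admissible} if
$\g^e\subseteq\g_{\ge-2}$.
\end{defn}

The first notion is Sadaka's \cite{Sad}, and it includes all good gradings.
Since $[\g,e]=(\g^e)^\perp$, admissibility means that
$[\g_{\ge0},e]=\g_{\ge2}$. It therefore implies that $G_0e$ is dense in $\g_2$
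and that $\g_{\ge2}\subseteq\overline{\cO_e}$.

\subsection{Slodowy slices}

If $e\in\g_2$, we choose an $\mathfrak{sl}_2$-triple $(e,h,f)$ with
$h\in\g_0$ and $f\in\g_{-2}$. Then $\gamma=h+z$, where $z$ lies in the Lie
algebra of a maximal torus $T$ of the centraliser of the triple. The Slodowy
slice is $S_e=e+\g^f$.

Let $U_\hbar$ be the $\CC[\hbar]$-algebra generated by $\g$ with relations
$xy-yx=\hbar[x,y]$. Give $\g_j$ the \emph{$\gamma$-degree} $j+2$, and $\hbar$
the degree $2$. The corresponding torus action on $\g$ preserves $S_e$ and has
fixed locus $\g_2$. For $\gamma=h$ we speak of the \emph{Kazhdan degree}.

Let $\m$ be a $T$-stable Premet subalgebra attached to a good grading, with
group $M$. Put $\chi=(e,\cdot)$, $\m_\chi=\{y-\chi(y):y\in\m\}$, and
\[
Q_e=U_\hbar/U_\hbar\m_\chi,\qquad W_e=Q_e^{M},\qquad U(\g,e)=W_e/(\hbar-1).
\]
We use the following standard facts \cite{P1,GG,BG}.
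\begin{itemize}
\item The action map $M\times S_e\to e+\m^\perp$ is an isomorphism, and
$Q_e/\hbar=\CC[e+\m^\perp]$.
\item $W_e$ is free over $\CC[\hbar]$, $W_e/\hbar=\CC[S_e]$, and $Q_e$ is a
free right $W_e$-module.
\item $W_e$ has PBW generators indexed by a basis of $\g^e$. A vector in
$\g^e_j$ gives a generator of $\gamma$-degree $j+2$.
\item $S_e$ is transverse to the orbits it meets, and its symplectic leaves are
the components of the intersections. It meets a nilpotent orbit $\cO$ if and
only if $\cO\ge\cO_e$, and $S_e\cap\cO_e=\{e\}$.
\end{itemize}
We abbreviate $S_{e_i},W_{e_i},Q_{e_i}$ to $S_i,W_i,Q_i$.

\subsection{Reduction by stages}

Let a unipotent group $K$ act on $W_1$ with quantum comoment map $\kk\to W_1$,
so that $y\in\kk$ acts by $\hbar^{-1}\ad y$. Let $\mu\colon S_1\to\kk^*$ be the
classical moment map and $\kappa$ a character of $\kk$. We write
$W_1\red{\kappa}K=(W_1/W_1\kk_\kappa)^K$.

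\begin{defn}\label{def:red}
These data form a \emph{reduction by stages} from $e_1$ to $e_2$ if the
following hold.
\begin{enumerate}
\item[(R1)] $\kappa$ is a regular value, and there is a trivial principal
$K$-bundle $\pi\colon\mu^{-1}(\kappa)\to S_2$ with
$\pi^{-1}(Z\cap S_2)=Z\cap\mu^{-1}(\kappa)$ for every nilpotent orbit closure
$Z$.
\item[(R2)] $\pi^*$ lifts to an isomorphism $W_2\simeq W_1\red{\kappa}K$,
compatible with the maps from the centre of $U_\hbar$, which specialises to
$U(\g,e_2)\simeq U(\g,e_1)\red{\kappa}K$.
\end{enumerate}
The reduction is \emph{homogeneous} if, for some grading $\gamma=h_1+z$, the
ideal of $\mu^{-1}(\kappa)$ is graded and $\pi^*\CC[S_2]$ is a graded
subalgebra generated in positive degrees.
\end{defn}

The conditions on $Z$ and on the centre express compatibility with the two
reductions from $U(\g)$. Our negative results use only (R1). By (R1),
$L=\overline{\cO_2}\cap\mu^{-1}(\kappa)$ is a single free $K$-orbit contained
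in $\cO_2$, and $2\dim K=\dim\cO_2-\dim\cO_1$. By freeness, the restriction of
$\mu$ to $S_1\cap\cO_2$ is a submersion along $L$.

\subsection{Recognising a W-algebra}

Let $\gamma$ be admissible for $x$, and let $\widehat U$ be the completion of
$U_\hbar$ at $x$. Losev's decomposition theorem
(\cite[Proposition~2.1]{L2}, \cite[\S\S2.1--2.2]{L3}, with $\hbar^2$ renamed
$\hbar$) gives a graded isomorphism
\begin{equation}\label{eq:Losev}
\widehat U\simeq\widehat{\mathbb A}(V)\mathbin{\widehat\otimes}_{\CC[[\hbar]]}A .
\end{equation}
Here $\widehat{\mathbb A}(V)$ is the completed Weyl algebra of $V=\g/\g^x$ with
the form $(x,[\cdot,\cdot])$. The ring $A/\hbar$ consists of the formal
functions on $S_x$, and its Poisson bracket vanishes at $x$. Completion is
exact on finitely generated modules \cite[\S2.4]{L1}. Following Losev, we
consider the span $A^{\mathrm{fin}}$ of the homogeneous elements of $A$. By
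admissibility, $A^{\mathrm{fin}}/\hbar$ is a polynomial ring on $\dim\g^x$
generators of positive degree.

\begin{prop}\label{prop:recognise}
Let $\gamma$ be admissible for $x$, and let $J\subseteq U_\hbar$ be a graded
left ideal. Suppose that $Q=U_\hbar/J$ has no $\hbar$-torsion and that
$Q/\hbar=\CC[C]$, where $C\ni x$ is smooth, of codimension
$\frac12\dim\cO_x$, and transverse to $\cO_x$ at $x$. Let $R$ be a graded
$\CC[\hbar]$-subalgebra of $\{b\in Q:Jb=0\}$ with degrees bounded below.
Suppose that $R/\hbar$ is a polynomial ring on $\dim\g^x$ homogeneous
generators of positive degree, whose differentials on $C$ are independent at
$x$. Then $R\simeq W_x$ as graded algebras.

The isomorphism respects the images of central elements of $U_\hbar$. If $Z$ is
a nilpotent orbit closure and $Z\cap C$ is the preimage of a closed
torus-stable set $Z_R\subseteq\operatorname{Spec}R/\hbar$, then it carries
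$Z_R$ to $Z\cap S_x$.
\end{prop}

\begin{proof}
As $[J,J]\subseteq J\cap\hbar U_\hbar=\hbar J$, the variety $C$ is coisotropic.
Its conormal space at $x$ meets $\g^x$ trivially, and so projects
isomorphically onto a graded Lagrangian of $V$. Choose a homogeneous Darboux
basis $p_i,q_i$ of $V$ with the $p_i$ spanning this Lagrangian. The map
$A[[q]]\to\widehat Q$ is then bijective modulo $\hbar$, and hence bijective.
Thus $\widehat U=A[[q]]\oplus\widehat J$, and $p_i-a_i\in\widehat J$ for some
$a_i\in A[[q]]$.

Represent $b\in R$ by $\tilde b\in A[[q]]$. Since
$\widehat J\tilde b\subseteq\widehat J$, the map $b\mapsto\tilde b$ is
multiplicative, and $[p_i-a_i,\tilde b]\in\widehat J\cap A[[q]]=0$. Modulo
$\hbar$ this reads $\partial\tilde b/\partial q_i=\{a_i,\tilde b\}$, and the
right side vanishes at $x$. So $d\tilde b$ has no $dq$-component at $x$.

Consequently the graded homomorphism
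\[
\epsilon\colon R\to A^{\mathrm{fin}},\qquad b\mapsto\tilde b|_{q=0},
\]
sends the generators of $R/\hbar$ to functions with independent differentials.
It is therefore bijective modulo $\hbar$, and bijective by the graded Nakayama
lemma. The same argument applies to $Q_x$ and $W_x$, whence
$R\simeq A^{\mathrm{fin}}\simeq W_x$.

Central elements lie in $A$, so $\epsilon$ fixes them. The completed ideal of
$Z$ is Poisson, and is therefore generated by an ideal $I$ of $A/\hbar$.
Restricting to $C\cap\{q=0\}$ shows that $\epsilon$ identifies the germ of
$Z_R$ with the zero set of $I$, and likewise for $Z\cap S_x$. Both sets are
determined by their germs, as the torus action is contracting.
\end{proof}

\section{Reduction by stages in arbitrary type}\label{sec:general}

\subsection{The general construction}

Let $\gamma$ be semi-admissible for $e_1$. Then $W_1$ is non-negatively graded,
it agrees with $\CC[S_1]$ in degrees less than $2$, and $(W_1)_0$ is the
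polynomial ring $\CC[S_1\cap\g_2]$. Since $\g_2=[\g_0,e_1]\oplus\g_2^{f_1}$, a
general point $x\in S_1\cap\g_2$ lies in the dense $G_0$-orbit of $\g_2$. Fix
such a point, and put $\cO_2=\cO_x$ and $r=\frac12(\dim\cO_2-\dim\cO_1)$.

\begin{thm}\label{thm:construction}
There are commuting homogeneous elements $y_1,\dots,y_r\in W_1$ of
$\gamma$-degree less than $2$, which include a system of polynomial generators
of $(W_1)_0$ and whose Hamiltonian vector fields are independent at $x$. For
any such family, its span $\kk$ and the character $\kappa(y_i)=y_i(x)$ define a
homogeneous reduction by stages from $e_1$ to $x$.
\end{thm}

\begin{proof}
We have $[\g_0,x]=\g_2$. Transversality gives $\g=[\g,x]+\g^{f_1}$, and
$\g^{f_1}\subseteq\g_{\le2}$. Hence $\gamma$ is admissible for $x$.

\emph{Step 1: existence.} The Poisson form on $T_x^*S_1$ pairs degree $i$ with
degree $2-i$. Its radical is $\g^x$, which has positive $\gamma$-degrees. In
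each degree $i<1$, choose generators whose differentials form a basis modulo
the radical. In degree $0$ these are all the generators. The chosen elements
commute with all of $(W_1)_{\le1}$, since the commutators lie in
$\hbar(W_1)_{<0}=0$.

On $(W_1)_1$ the bracket $\hbar^{-1}[\cdot,\cdot]$ is an alternating
$(W_1)_0$-bilinear form with values in $(W_1)_0$. Choose generators of degree
$1$ giving a basis modulo the radical. On their span the form is non-degenerate
over the local ring of $(W_1)_0$ at $x$, so it has a symplectic basis there.
Take a Lagrangian half of this basis and clear denominators. The elements now
chosen commute, and their differentials give a basis of a Lagrangian in
$T_x^*S_1/\g^x$. There are therefore $r$ of them.

\emph{Step 2: the classical reduction.} The derivations $\hbar^{-1}\ad y_i$
have negative degree, so they integrate to an action of a vector group $K$.
Fixing the values of the generators of degree $0$ leaves a positively graded
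affine space with vertex $x$. On it the remaining $y_i$ are homogeneous with
independent differentials, and so form part of a coordinate system. Thus
$\kappa$ is a regular value, and $\mu^{-1}(\kappa)$ is a positively graded
affine space.

Choose a graded linear subspace $\Sigma\subseteq\mu^{-1}(\kappa)$ complementary
to $T_x(Kx)$. The coordinate on $K$ dual to $y_i$ has degree $2-\deg y_i>0$.
So $K\times\Sigma\to\mu^{-1}(\kappa)$ is a graded map of positively graded
affine spaces, bijective on tangent spaces at the vertices. It is therefore an
isomorphism.

\emph{Step 3: the quantum reduction.} Here we follow \cite{GG}. Put
$P=W_1/W_1\kk_\kappa$ and $R=P^K$. The commuting elements $y_i-\kappa(y_i)$
form a regular sequence modulo $\hbar$. By the Koszul complex, $P$ has no
$\hbar$-torsion, and $P/\hbar=\CC[K]\otimes\CC[\Sigma]$. As
$H^{>0}(\kk,\CC[K])=0$, multiplication by $\hbar$ is surjective on
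$H^{>0}(\kk,P)$. The degrees are bounded below, so this cohomology vanishes.
It follows that
\[
R/\hbar=\CC[\Sigma],\qquad R/(\hbar-1)=U(\g,e_1)\red{\kappa}K .
\]

\emph{Step 4: identification.} The cyclic module $Q=Q_1\otimes_{W_1}P$ has no
$\hbar$-torsion, because $Q_1$ is free over $W_1$. Its classical limit is
$\CC[C]$ with $C=M_1\cdot\mu^{-1}(\kappa)$. This is smooth of codimension
$\frac12\dim\cO_1+r$. It is transverse to $\cO_x$ at $x$, because the
Hamiltonian fields of the $y_i$ are independent there. The algebra $R$ acts on
$Q$ by endomorphisms, and $\dim\Sigma=\dim\g^x$. Finally, $M_1$ and $K$
preserve the intersections with orbit closures.
Proposition~\ref{prop:recognise} now gives (R1) and (R2).
\end{proof}

\subsection{Covering pairs}

\begin{thm}\label{thm:criterion}
Let $\cO_2$ cover $\cO_1$. The following are equivalent.
\begin{enumerate}
\item[(a)] There is a homogeneous reduction by stages from $e_1$ to $e_2$.
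\item[(b)] $\cO_1$ meets $\g_2$, for some grading admissible for $e_2$.
\item[(c)] $\cO_2\cap\g_2$ is dense in $\g_2$, for some grading semi-admissible
for $e_1$.
\end{enumerate}
In this case $K$ may be taken to be a vector group.
\end{thm}

\begin{proof}
That (c) implies (a) is Theorem~\ref{thm:construction}.

Assume (a). The torus preserves the affine space $L$, and so fixes a point
$x\in L$. Then $x\in\cO_2\cap\g_2$. The map $\pi$ identifies
$T_x\mu^{-1}(\kappa)/T_xL$ with the tangent space of $S_2$ at its vertex.
Transversality identifies the same space with $\g/[\g,x]$. Its dual $\g^x$
therefore has positive $\gamma$-degrees, which gives (b) after conjugation.

Assume (b), with $e_1\in\g_2$ and $\gamma=h_1+z$. As in \cite{BG,GGS}, we move
along the segment $\gamma_t=h_1+tz$. The grading $\gamma_0$ is admissible for
$e_1$. The grading $\gamma_1$ is not, since $e_1$ is outside the dense orbit.
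Let $t\in(0,1]$ be the first value at which $\g^{e_1}$ contains a non-zero
vector of $\gamma_t$-eigenvalue $-2$. Then $t$ is rational and $\gamma_t$ is
semi-admissible.

A vector in $\g^{f_1}$ with $h_1$-eigenvalue $-k\le0$ and $\gamma_t$-eigenvalue
$2$ has $\gamma$-eigenvalue $-k+(k+2)/t\ge2$. So a general $\gamma_t$-fixed
point $x$ of $S_1$ lies in $\g_{\ge2}\subseteq\overline{\cO_2}$. As $x\ne e_1$,
we have $\cO_1<\cO_x\le\cO_2$. Hence $\cO_x=\cO_2$, proving (c).
\end{proof}

\begin{eg}
Condition (b) holds when $e_2$ is a sum of simple root vectors and $e_1$ is a
partial sum, as the Dynkin grading of $e_2$ shows. This applies to the covering
pair $A_2+2A_1<2A_2+A_1$ in $E_6$, whose slice is the singularity $\tau$ of
\cite{FJLS}.
\end{eg}

\subsection{Obstructions}

Call a function $H$ \emph{locally nilpotent} if the derivation $\{H,\cdot\}$
is. Suppose that $\cO$ covers $\cO_e$ and that $S_e\cap\overline\cO$ is a
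surface. Each component $X_0$ is smooth away from $e$, and its normalisation is
a cone $\CC^2/\Gamma$ with $\Gamma\subset SL_2$ finite. Let $\CC^\times$ be the
Kazhdan torus. Up to isogeny, the action of $\CC^\times\times T$ lifts to a
linear action on $\CC^2$. The symplectic form has Kazhdan degree $2$ and
$T$-weight $0$. The first assertion below is well known; compare \cite{FZ}.

\begin{lem}\label{lem:surface}
If $H\in\CC[X_0]$ is non-constant and locally nilpotent, then $\Gamma$ is
cyclic. Moreover, $H$ is a polynomial in $w^{|\Gamma|}$, for a
$\Gamma$-semi-invariant coordinate $w$ on $\CC^2$ with $w(0)=0$.
\end{lem}

\begin{proof}
The flow of $H$ lifts to the \'etale cover $\CC^2\setminus0$ of
$X_0\setminus e$, and so to $\CC^2$, where it commutes with $\Gamma$. By
Rentschler's theorem \cite{Ren}, the invariants of a non-trivial
$\mathbb G_a$-action on $\CC^2$ are $\CC[w]$ for a coordinate $w$. We may take
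$w(0)=0$. Then $w$ is semi-invariant, so $dw(0)$ spans a $\Gamma$-stable line.
Hence $\Gamma$ is cyclic and acts faithfully on $\CC w$, and
$H\in\CC[w]^\Gamma$.
\end{proof}

\begin{lem}\label{lem:H}
Suppose that a covering pair with $\dim\cO_2-\dim\cO_1=2$ admits a reduction by
stages. Let $H$ be the moment map of $K=\mathbb G_a$, normalised by $H(e_1)=0$,
and let $X_0$ be the component of $S_1\cap\overline{\cO_2}$ containing $L$.
\begin{enumerate}
\item[(a)] If $\cO'\not\ge\cO_2$ is nilpotent, then $H$ and all its
$(\CC^\times\times T)$-components vanish on $S_1\cap\overline{\cO'}$.
\item[(b)] $\Gamma$ is cyclic, and $H|_{X_0}$ is a non-zero multiple of
$w^{|\Gamma|}$.
\end{enumerate}
\end{lem}

\begin{proof}
By (R1), $H-\kappa$ has no zero on the cone $S_1\cap\overline{\cO'}$, so it is
constant there. This cone is torus-stable, which proves (a), and also
$\kappa\ne0$. The fibre $X_0\cap\{H=\kappa\}$ is the reduced irreducible curve
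$L$. So the polynomial in Lemma~\ref{lem:surface} has degree one.
\end{proof}

We shall also transport local nilpotence to other slices. Let
$x'\in S_1\cap\cO'$, let $\cO''$ cover $\cO'$, and put
$X'=S_{x'}\cap\overline{\cO''}$. By the formal Weinstein splitting theorem, the
completion of $S_1\cap\overline{\cO''}$ at $x'$ is a Poisson product
$\widehat{V'}\times\widehat{X'}$ with $V'$ symplectic. The splitting can be
chosen graded if $x'$ is a fixed point; cf.\ \cite[\S2.1]{L3}. For
$H\in\CC[S_1]$ write $H=\sum_kH_k$ on this completion, with
$H_k\in\CC[[V']]\otimes\CC[X']_k$ and $k$ the Kazhdan degree. Let $\ord H$ be
the least $k$ with $H_k\ne0$.

\begin{lem}\label{lem:leading}
Suppose that $H$ is locally nilpotent and vanishes on $S_1\cap\cO'$, and that
$k=\ord H$ is finite. Then $k>0$, and $\CC[X']_k$ contains a non-zero locally
nilpotent function.
\end{lem}

\begin{proof}
The vanishing gives $H_0=0$. Filter the completed ring by the Kazhdan degree on
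$X'$ and a weight $\varepsilon\in(0,1)$ on the coordinates of $V'$. Take
$\varepsilon$ so small that the leading term $\overline H$ of $H$ is the lowest
Taylor term of $H_k$.

The associated graded ring is $\CC[V']\otimes\CC[X']$, and by density it is
spanned by leading terms of elements of $\CC[S_1]$. The bracket of $X'$ lowers
weights by $2$, and that of $V'$ only by $2\varepsilon$. So $\CC[V']$ is
central for the induced bracket. Local nilpotence passes to $\overline H$, and
we specialise at a general point of $V'$.
\end{proof}

\section{Reduction by stages in type A}\label{sec:A}

We recall the construction of \cite[\S3]{Mor}, using the trace form and reading
endomorphisms modulo scalars. Let $e_1$ have Jordan type $\mu$, with basis
$b_{s,t}$ $(1\le t\le\mu_s)$ and $e_1b_{s,t}=b_{s,t+1}$. The right-aligned
pyramid gives the even good grading $\gamma_1b_{s,t}=2t\,b_{s,t}$, whose
negative part is $\m_1$. For $s\le s'$ let $F_{s's}$ send $b_{s,t}$ to
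$b_{s',t}$ and kill the other rows; a basis vector outside the pyramid is zero.
These maps commute with $e_1$ and $\gamma_1$, so they define elements of $W_1$.

Suppose that $\cO_2$ covers $\cO_1$, its partition being obtained by moving a
box from row $j$ to row $i<j$. Then $r=j-i$ is half the difference of the
dimensions. Morgan sets
\[
e_2=e_1+F_{ji}^{\mathsf T},\qquad E_m=\sum_{s=i}^{j-m}F_{s+m,s},\qquad
\kk=\langle E_1,\dots,E_r\rangle,\qquad \m_2=\m_1+\kk,
\]
and shows that $e_2\in\cO_2$. The following is \cite[Conjecture~3.13]{Mor}.

\begin{thm}\label{thm:Morgan}
With $\kappa=\chi_2|_\kk$, we have
$U(\g)\red{\chi_2}\m_2\simeq U(\g,e_1)\red{\kappa}K\simeq U(\g,e_2)$.
\end{thm}

\begin{proof}
Let $z$ act on row $s$ by $z_s=-2(s-i)/r$ if $i\le s\le j$, and by $z_s=-1$
otherwise. Put $\gamma=\gamma_1+z$. We have $z_{s'}-z_s\ge-2$, with equality
only for $(s,s')=(i,j)$. Hence $\gamma$ is semi-admissible for $e_1$, and
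$(W_1)_0=\CC[E]$ with $E=F_{ji}=E_r$.

The element $e_2$ lies in $\g_2\cap(e_1+\m_1^\perp)$, so it is $M_1$-conjugate
to a point $x\in S_1\cap\g_2$. We have $E(x)=\mu_j\ne0$. As $T$ is transitive
on the locus $E\ne0$ of the line $S_1\cap\g_2$, the point $x$ is general.

The $E_m$ commute and have $\gamma$-degree $2-2m/r$. With $N_m=F_{j,i+m}$ we
find
\[
\{N_m,E_{m'}\}(x)=\operatorname{tr}\bigl(e_2[N_m,E_{m'}]\bigr)
=\mu_j\delta_{mm'}\qquad(1\le m,m'\le r).
\]
So their Hamiltonian fields are independent at $x$, and
Theorem~\ref{thm:construction} gives the second isomorphism.

For the first, set $\hbar=1$. Then
$U(\g)/U(\g)\m_{2,\chi_2}=Q_1\otimes_{W_1}P$, whose $\m_1$-invariants are $P$
by Skryabin's equivalence \cite[Appendix]{P1}. Now take $\kk$-invariants.
\end{proof}

A chain of reductions is not obviously a reduction by one group. To combine the
steps we use the isomorphism \eqref{eq:inverse} below, which is a form of the
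inverse Hamiltonian reduction of Butson and Nair \cite{BN1}.

\begin{thm}\label{thm:allA}
Every pair of nilpotent orbits $\cO_1<\cO_3$ in $\mathfrak{sl}_n$ admits a
reduction by stages by a vector group.
\end{thm}

\begin{proof}
Choose $\cO_2\le\cO_3$ covering $\cO_1$, and keep the notation above. Replace
the $E_m$ by $y_m=F_{i+m,i}$, so that $y_r=E$. In $W_1$ we have
\[
[N_m,y_{m'}]=\hbar\delta_{mm'}E,\qquad [N_r,N_m]=\hbar N_m\quad(m<r),
\]
and the other commutators among these elements vanish. So
Theorem~\ref{thm:construction} also applies to $\kk=\langle y_1,\dots,y_r\rangle$.

Since $\ad E$ is locally nilpotent, we may invert $E$. The elements $y_m$ and
$N_mE^{-1}$ for $m<r$, together with $E^{\pm1}$ and $N_r$, generate an algebra
$D$ of $\hbar$-differential operators on $\mathbb A^{r-1}\times\mathbb G_m$.
The derivation $\hbar^{-1}\ad N_r$ is diagonalisable with integer eigenvalues.
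Those of $y_m$, $N_mE^{-1}$ and $E$ have negative degree, and are locally
nilpotent. Taylor's formula and the weight decomposition for $N_r$ give
\begin{equation}\label{eq:inverse}
W_1[E^{-1}]=A\otimes_{\CC[\hbar]}D,
\end{equation}
where $A$ is the centraliser of $D$. Put $c=\kappa(E)\ne0$. As $E-c$ acts
locally nilpotently on $W_1/W_1\kk_\kappa$, inverting $E$ does not change this
module. Hence $A\simeq W_1\red{\kappa}K\simeq W_2$.

By induction there is a reduction $(K',\kappa')$ from $e_2$ to $e_3$ by a
vector group, with comoments $y'_a\in A$. For large $N$ the elements
$\tilde y_a=(E/c)^Ny'_a$ lie in $W_1$. They commute with each other and with
$\kk$, and \eqref{eq:inverse} shows that $\hbar^{-1}\ad\tilde y_a$ is locally
nilpotent. So $K\times K'$ acts on $W_1$, and the quotient of $W_1$ at
$(\kappa,\kappa')$ is
\[
(W_2/W_2\kk'_{\kappa'})\otimes_{\CC[\hbar]}(D/D\kk_\kappa).
\]
Taking invariants under $K$ and then $K'$ gives $W_3$, and similarly at
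$\hbar=1$. Classically, the level set is $\mu'^{-1}(\kappa')\times K$. On it
the field of $\tilde y_a$ is that of $y'_a$ plus a constant multiple of that of
$E$. After an automorphism of $K\times K'$ the action is the product action,
which gives (R1).
\end{proof}

\section{Reduction by stages in types B, C and D}\label{sec:BCD}

Let $\g$ be $\mathfrak{so}(V)$ or $\mathfrak{sp}(V)$, and let $\mu<\lambda$ be
the partitions of a covering pair. The multiplicity space $M_a$ of a part $a$
of $\mu$ carries a form. It is orthogonal for odd $a$ in $\mathfrak{so}(V)$ and
even $a$ in $\mathfrak{sp}(V)$, and symplectic otherwise. We call the part
orthogonal or symplectic accordingly.

By Kraft and Procesi \cite{KP}, $\lambda$ arises from $\mu$ by one of the moves
in Table~\ref{tab}. The parts moved are symplectic in (1) and orthogonal in
(2)--(6). In (3)--(6), every other part is at least the largest new part or at
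most the smallest. The singularities listed are those of orbit closures for the
full isometry group, with $2n=a-b+2$ and $D_3=A_3$. We also use their theorem
that such a closure is normal unless it has a minimal degeneration of type
$A_{2n-1}\cup A_{2n-1}$. In particular, it is normal if all parts are
orthogonal.

\begin{table}[ht]
\centering\small
\begin{tabular}{cllll}
\toprule
&Move&Range&Singularity&Reduction exists\\
\midrule
(1)&$(a,a)\to(a+1,a-1)$&&minimal&always\\
(2)&$(a^4)\to((a+1)^2,(a-1)^2)$&&minimal, $A_1\cup A_1$&always\\
(3)&$(a,b)\to(a+2,b-2)$&$a\ge b\ge2$&$D_{n+2}$&iff $a=b$\\
(4)&$(a,b,b)\to(a+2,b-1,b-1)$&$a\ge b\ge1$&$A_{2n-1}$&iff $b=1$\\
(5)&$(a,a,b)\to(a+1,a+1,b-2)$&$a\ge b\ge2$&$A_{2n-1}$&never\\
(6)&$(a^2,b^2)\to((a+1)^2,(b-1)^2)$&$a>b\ge1$&$A_{2n-1}\cup A_{2n-1}$&iff $b=1$\\
\bottomrule
\end{tabular}
\medskip
\caption{Covering pairs in types B, C and D.}\label{tab}
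\end{table}

\begin{thm}\label{thm:BCD}
A covering pair in type B, C or D admits a reduction by stages exactly in the
cases given in Table~\ref{tab}. In these cases there is a homogeneous reduction
by a vector group.
\end{thm}

\begin{proof}[Proof of existence]
Let $z$ act on the multiplicity spaces with the following non-zero eigenvalues:
\begin{itemize}
\item $\pm1$ on $M_a$ for move (1), and $\pm1,\pm1$ on $M_a$ for move (2);
\item $\pm2$ on $M_a$ for move (3) with $a=b$;
\item $\pm(a+1)$ on $M_1$ for move (4) with $b=1$;
\item $\pm1$ on $M_a$ and $\pm a$ on $M_1$ for move (6) with $b=1$.
\end{itemize}
In each case $h_1+z$ has the same eigenvalues on $V$ as $h_2$, so it is a
Dynkin grading for an element of type $\lambda$. Theorem~\ref{thm:criterion}(b)
applies. If $\lambda$ is very even, its two orbits are exchanged by an isometry
preserving $\cO_1$, so both are obtained.
\end{proof}

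\begin{proof}[Proof of non-existence]
Move (3) with $a>b$ is excluded by Lemma~\ref{lem:H}(b). Suppose that one of
(4)--(6) with $b\ge2$ admits a reduction, and let $H$ and $X_0$ be as in
Lemma~\ref{lem:H}.

Write $V=V^\circ\oplus V^\bullet$, where $V^\circ$ is the sum of the Jordan
blocks which move. Let $S^\circ\subseteq S_1$ consist of the elements which
preserve this decomposition and agree with $e_1$ on $V^\bullet$. It is a
Slodowy slice for the isometry algebra of $V^\circ$. The move has the same
singularity in $V^\circ$ as in $V$. Comparing dimensions and numbers of
components gives $X_0\subseteq S^\circ$.

\emph{Step 1: the case $a=b$.} Here $\dim M_a=3$, and both (4) and (5) can be
performed in $V^\circ$. They give two surfaces of type $A_1$ in $S^\circ$, one
of which is $X_0$. On each of them the three generators have Kazhdan degree
$2$, since their degrees are at least $2$ and sum to $6$. So the degree two
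part $\mathfrak{so}(M_a)$ of $\CC[S^\circ]$ restricts isomorphically to each.

By Lemma~\ref{lem:H}(b), the degree two component of $H$ is non-zero on $X_0$,
and hence on the other surface. But the partition of $\dim V$ produced by the
other move does not dominate $\lambda$. This contradicts
Lemma~\ref{lem:H}(a).

\emph{Step 2: a component of $H$.} From now on $a>b$, so $n\ge2$. One or both
of $M_a,M_b$ is an orthogonal plane. Let $T^\circ$ be the product of the groups
$SO_2$ of these planes. By the Clebsch--Gordan rule, the generators of
$\CC[S_1]$ are as follows.
\begin{itemize}
\item For distinct parts $c,c'$, there are copies of $M_c\otimes M_{c'}$ in
Kazhdan degrees $|c-c'|+2$, $|c-c'|+4,\dots,c+c'$.
\item For a part $c$, there are copies of the isometry algebra of $M_c$ in
degrees $2,6,\dots$, and of the complementary square of $M_c$ in degrees
$4,8,\dots$, up to $2c$.
\end{itemize}
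Call the generators in $M_a\otimes M_b$ \emph{mixed}. They have degree at least
$2n$ and weight $\pm1$ for each plane. On $S^\circ$, all other generators have
even weights.

Some mixed generator is non-zero on $X_0$. Otherwise the points of $X_0$ would
be block diagonal for the $a$- and $b$-isotypic summands of $V^\circ$. The new
parts would then split into two partitions dominating the $a$-parts and the
$b$-parts respectively, which is impossible in each of (4)--(6).

Write $\CC[X_0]=\CC[u^{2n},uv,v^{2n}]$ with $u,v$ weight vectors, and let
$\alpha$ be the $T^\circ$-weight of $u^{2n}$. All weights of $\CC[X_0]$ are
multiples of $\alpha$, and mixed weights are primitive. So $\alpha$ is a mixed
weight. The indecomposable elements $u^{2n},v^{2n}$ thus have the degrees of
mixed generators. These degrees sum to $4n$, so both equal $2n$.

In Lemma~\ref{lem:H}(b), we may assume that the linear part of $w$ is a
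multiple of $u$. Hence the component $E$ of $H$ of Kazhdan degree $2n$ and
$T^\circ$-weight $\alpha$ is non-zero on $X_0$.

Let $z$ act by $\pm2$ on each plane, with signs chosen so that each plane
contributes $-2$ to $\alpha(z)$, and put $\gamma=h_1+z$. The $\gamma$-degree of
$E$ is
\[
\delta=2n-2\ \text{ for (4) and (5)},\qquad \delta=2n-4\ \text{ for (6)}.
\]
The list of generators shows that $\gamma$ is semi-admissible. There is one
generator of degree $0$ for each plane, and one more, which is mixed, if
$\delta=0$. In particular $S_1\cap\g_2\subseteq S^\circ$. Also, $\gamma$ is a
Dynkin grading for the partition $\nu$ obtained by replacing each moving pair
$(c,c)$ by $(c+2,c-2)$. So a general $x'\in S_1\cap\g_2$ has type $\nu$, with
neutral element $\gamma$. Put $\cO'=\cO_{x'}$. The partition $\nu$ does not
dominate $\lambda$, so $H$ vanishes on $S_1\cap\cO'$.

\emph{Step 3: the case $\delta>0$.} Define $\nu'$ by changing the moving parts
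as follows:
\[
\begin{array}{c|c|c}
&\nu&\nu'\\\hline
(4)&(a,\,b+2,\,b-2)&(a+2,\,b,\,b-2)\\
(5)&(a+2,\,a-2,\,b)&(a+2,\,a,\,b-2)\\
(6)&(a+2,\,a-2,\,b+2,\,b-2)&(a+2,\,a,\,b,\,b-2)
\end{array}
\]
Let $\cO''$ have type $\nu'$. Then $\nu'\ge\lambda$, and $\cO''$ covers $\cO'$
by move (3), with slice $X'$ of type $D_{\delta/2+2}$.

In $V^\circ$ all parts of $\nu'$ are orthogonal. The corresponding orbit
closure therefore meets $S^\circ$ in a normal cone, which is irreducible. This
cone contains both $X_0$ and $x'$. As $X'$ is normal,
$S_1\cap\overline{\cO''}$ is normal at $x'$. It follows that any function which
is non-zero on $X_0$ has finite order at $x'$. This applies to $H$ and to $E$.

If $\delta\ge4$, then Lemma~\ref{lem:leading} gives a non-constant locally
nilpotent function on $X'$, contradicting Lemma~\ref{lem:surface}.

If $\delta=2$, then $X'$ has type $A_3$, say
$\CC[X']=\CC[u'^4,u'v',v'^4]$. There are no functions of degree $1$, and the
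Lie algebra $\CC[X']_2$ is a quotient of a reductive Lie algebra. So it is not
$\langle u'v',u'^4\rangle$ or $\langle u'v',v'^4\rangle$, and must be
$\CC u'v'$. The function $u'v'$ is not locally nilpotent. By
Lemma~\ref{lem:leading}, every $(\CC^\times\times T^\circ)$-translate of $H$
has order at least $3$. So does $E$, which lies in their span. But $E$ has
$\gamma$-degree $2$, and the coordinates on $V'$ have non-negative
$\gamma$-degrees. Its order is finite, and hence at most $2$, a contradiction.

\emph{Step 4: the case $\delta=0$.} This is move (6) with $a=b+2$. Now
$S_1\cap\g_2$ is an affine $3$-space, and $E$ is a non-zero multiple of its
mixed coordinate. On $V^\circ$, $\gamma$ has the eigenvalues belonging to
$(a+2,a,a-2,a-4)$. Consider the $2\times2$ determinant
\[
\Delta(s)=\det\bigl(s^{a-1}\colon V^\circ_{1-a}\to V^\circ_{a-1}\bigr),
\qquad s\in S_1\cap\g_2 .
\]
We have $\Delta(e_1)=0$. A general point of the plane $E=0$ is block diagonal
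of type $\nu$, so $\Delta$ does not vanish on this plane. Hence $\Delta$ is
neither a constant nor a scalar multiple of a power of $E$, and there is a
point $s$ with $\Delta(s)=0$ and $E(s)\ne0$.

The map $s^{a-1}$ on $V^\circ$ has only two other graded blocks, each of rank
at most $1$. So its rank is at most $3$, whereas the rank is $4$ for the parts
$(a+1,a+1,b-1,b-1)$. Thus $\cO_s\not\ge\cO_2$, and $E(s)\ne0$ contradicts
Lemma~\ref{lem:H}(a).
\end{proof}

\begin{cor}
Every covering pair in $\g$ admits a reduction by stages if and only if $\g$
has type $A_n$, $B_2$ or $B_3$.
\end{cor}

\begin{proof}
Type A is Theorem~\ref{thm:allA}. In types $B_2$ and $B_3$ the orbits form the
chains
\begin{gather*}
(1^5)<(2^2,1)<(3,1^2)<(5),\\
(1^7)<(2^2,1^3)<(3,1^4)<(3,2^2)<(3^2,1)<(5,1^2)<(7),
\end{gather*}
and every step is allowed by Table~\ref{tab}. In type $B_n$ with $n\ge4$, the
pair $(2n-3,3,1)<(2n-1,1,1)$ is not allowed. In all remaining types the
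subregular singularity is $D_k$ with $k\ge4$, or $E_k$ \cite{Slo}. So
Lemma~\ref{lem:H}(b) excludes the pair of the subregular and regular orbits.
\end{proof}

\section{Premet's conjecture}\label{sec:Premet}

Let $e$ be nilpotent, and let $\m$ be an ad-nilpotent subalgebra with
\begin{equation}\label{eq:Premet}
\chi([\m,\m])=0,\qquad \m\cap\g^e=0,\qquad \dim\m=\tfrac12\dim\cO_e .
\end{equation}
Premet's conjecture, as recorded in \cite[\S3]{Mor} and posed as a question in
the introduction of \cite{Sad}, asserts that
$U(\g)\red{\chi}\m\simeq U(\g,e)$.

\begin{thm}
The conjecture is false for $\g=\mathfrak{sl}_3$, $e=E_{12}$ and
$\m=\langle N,E_{31}\rangle$, where $N=E_{21}+E_{32}$.
\end{thm}

\begin{proof}
The algebra $\m$ is abelian, with $\chi(N)=1$ and $\chi(E_{31})=0$ for the
trace form. As $[N,e]=E_{22}-E_{11}$ and $[E_{31},e]=E_{32}$, the conditions
\eqref{eq:Premet} hold. Put $R=U(\g)\red{\chi}\m$.

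Choose diagonal $t,t'$ with eigenvalues $(1,0)$ and $(0,1)$ on
$(E_{21},E_{32})$, and put $b=tE_{32}-t'E_{21}$. Then $E_{31}$ commutes with
$E_{21}$, and
\begin{gather*}
[N,E_{21}]=E_{31},\qquad [N,b]=(1-t-t')E_{31},\qquad
[E_{31},b]=(E_{21}-E_{32})E_{31},\\
[b,E_{21}]=E_{21}E_{32}+tE_{31}.
\end{gather*}
So $E_{21}$ and $b$ define elements $a,b\in R$, and $[b,a]=a(1-a)$. The image
of $a$ in the abelianisation $R^{\mathrm{ab}}$ is therefore idempotent.

Let $\g$ act on holomorphic functions on the chart $[1:u:v]$ of $\mathbb P^2$.
Then $E_{21}$, $E_{31}$ and $E_{32}$ act by $-\partial_u$, $-\partial_v$ and
$-u\partial_v$. The functions killed by $\m_\chi$ form the line
$\CC\exp(-u)$, which gives a character of $R$ with $a\mapsto1$. The
automorphism of $\g$ exchanging $E_{21}$ and $E_{32}$ preserves $\m_\chi$ and
sends $a$ to $1-a$. So there is also a character with $a\mapsto0$.

Thus $R^{\mathrm{ab}}$ has a non-trivial idempotent. But
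$U(\mathfrak{sl}_n,e)^{\mathrm{ab}}$ is always a polynomial ring
\cite[\S3]{P2}.
\end{proof}

The conjecture does hold for the admissible subalgebras of Sadaka, who
established it in a number of cases \cite{Sad}.

\begin{prop}
Suppose that $\m$ satisfies \eqref{eq:Premet}, and is graded for a grading with
$e\in\g_2$ and $\g_{\le-2}\subseteq\m\subseteq\g_{<0}$. Then
$U(\g)\red{\chi}\m\simeq U(\g,e)$.
\end{prop}

\begin{proof}
The grading is admissible, since $\m\cap\g^e=0$. By the PBW theorem,
$Q=U_\hbar/U_\hbar\m_\chi$ is non-negatively graded without $\hbar$-torsion.
Its classical limit is the ring of functions on the positively graded affine
space $C=e+\m^\perp$. The group $M$ is also a positively graded affine space.
The condition $\m\cap\g^e=0$ says both that $M$ acts locally freely at $e$ and
that $C$ is transverse to $\cO_e$ there.

As in Step 2 of Theorem~\ref{thm:construction}, $C\simeq M\times\Sigma$. As in
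Step 3, $Q^M/\hbar=\CC[\Sigma]$ and $Q^M/(\hbar-1)=U(\g)\red{\chi}\m$. Now apply
Proposition~\ref{prop:recognise}.
\end{proof}

\section{The representation theory of W-algebras}\label{sec:rep}

The reductions of Theorem~\ref{thm:construction} satisfy a Skryabin equivalence
by stages. For the reductions of Genra and Juillard this is proved in
\cite{GJ1}. The argument is that of \cite{GG}.

\begin{cor}
In the setting of Theorem~\ref{thm:construction}, the functor
$N\mapsto P\otimes_RN$ is an equivalence from $U(\g,e_2)$-modules to the
$U(\g,e_1)$-modules on which $\kk_\kappa$ acts locally nilpotently.
\end{cor}

\begin{proof}
By graded Nakayama, $P$ is a free right $R$-module. The complex computing
$H^\bullet(\kk,P)$ is a bounded complex of free right $R$-modules with
cohomology $R$ in degree $0$, so it splits. Hence
$H^\bullet(\kk,P\otimes_RN)=N$, concentrated in degree $0$.

Let $\kk_\kappa$ act locally nilpotently on $N'$, and let $N$ be the subspace
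it kills. The map $P\otimes_RN\to N'$ is bijective on invariants, so its kernel
has no invariants and is zero. The vanishing of $H^1$ then shows that its
cokernel has no invariants either, and is zero.
\end{proof}

Composing along covering relations gives an exact fully faithful functor from
$U(\g,e_2)$-modules to $U(\g,e_1)$-modules, with a right adjoint, for all
$\cO_1\le\cO_2$ in types $A_n$, $B_2$ and $B_3$. In type A this strengthens the
adjunction of \cite[\S4]{Mor}, which was conditional on
Theorem~\ref{thm:Morgan}.

\begin{thebibliography}{FJLS}

\bibitem[BG]{BG} J.~Brundan and S.~Goodwin, \emph{Good grading polytopes},
Proc. London Math. Soc. \textbf{94} (2007).

\bibitem[BN1]{BN1} D.~Butson and S.~Nair, \emph{Inverse Hamiltonian reduction
in type A and generalized slices in the affine Grassmannian},
arXiv:2503.19882.

\bibitem[BN2]{BN2} D.~Butson and S.~Nair, \emph{Inverse Hamiltonian reduction
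for affine W-algebras in type A}, arXiv:2508.18248.

\bibitem[FKN]{FKN} J.~Fasquel, V.~Kovalchuk and S.~Nakatsuka, \emph{On
Virasoro-type reductions and inverse Hamiltonian reductions for W-algebras and
$W_\infty$-algebras}, arXiv:2411.10694.

\bibitem[FN]{FN} J.~Fasquel and S.~Nakatsuka, work of 2026, as reported in
\cite[\S1.5]{GJ2}.

\bibitem[FZ]{FZ} H.~Flenner and M.~Zaidenberg, \emph{Locally nilpotent
derivations on affine surfaces with a $\CC^*$-action}, Osaka J. Math.
\textbf{42} (2005).

\bibitem[FJLS]{FJLS} B.~Fu, D.~Juteau, P.~Levy and E.~Sommers, \emph{Generic
singularities of nilpotent orbit closures}, Adv. Math. \textbf{305} (2017).

\bibitem[GG]{GG} W.~L.~Gan and V.~Ginzburg, \emph{Quantization of Slodowy
slices}, Int. Math. Res. Not. (2002).

\bibitem[GJ1]{GJ1} N.~Genra and T.~Juillard, \emph{Reduction by stages for
finite W-algebras}, arXiv:2212.06022.

\bibitem[GJ2]{GJ2} N.~Genra and T.~Juillard, \emph{Reduction by stages for
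affine W-algebras}, arXiv:2501.04501.

\bibitem[GGS]{GGS} R.~Gomez, D.~Gourevitch and S.~Sahi, \emph{Generalized and
degenerate Whittaker models}, Compos. Math. \textbf{153} (2017).

\bibitem[KPW]{KPW} J.~Kamnitzer, K.~Pham and A.~Weekes, \emph{Hamiltonian
reduction for affine Grassmannian slices and truncated shifted Yangians},
Adv. Math. \textbf{399} (2022).

\bibitem[KP]{KP} H.~Kraft and C.~Procesi, \emph{On the geometry of conjugacy
classes in classical groups}, Comment. Math. Helv. \textbf{57} (1982).

\bibitem[L1]{L1} I.~Losev, \emph{Finite-dimensional representations of
W-algebras}, Duke Math. J. \textbf{159} (2011).

\bibitem[L2]{L2} I.~Losev, \emph{On the structure of the category $\cO$ for
W-algebras}, S\'emin. Congr. \textbf{24} (2012).

\bibitem[L3]{L3} I.~Losev, \emph{Primitive ideals for W-algebras in type A},
J. Algebra \textbf{359} (2012); arXiv:1108.4171.

\bibitem[Mor]{Mor} S.~Morgan, \emph{Quantum Hamiltonian reduction of W-algebras
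and category $\cO$}, arXiv:1510.07352.

\bibitem[P1]{P1} A.~Premet, \emph{Special transverse slices and their
enveloping algebras}, with an appendix by S.~Skryabin, Adv. Math.
\textbf{170} (2002).

\bibitem[P2]{P2} A.~Premet, \emph{Commutative quotients of finite W-algebras},
Adv. Math. \textbf{225} (2010).

\bibitem[Ren]{Ren} R.~Rentschler, \emph{Op\'erations du groupe additif sur le
plan affine}, C. R. Acad. Sci. Paris \textbf{267} (1968).

\bibitem[Sad]{Sad} G.~Sadaka, \emph{Paires admissibles d'une alg\`ebre de Lie
simple complexe et W-alg\`ebres finies}, arXiv:1405.6390.

\bibitem[Slo]{Slo} P.~Slodowy, \emph{Simple singularities and simple algebraic
groups}, Lecture Notes in Math. \textbf{815}, Springer, 1980.

\end{thebibliography}

\end{document}
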